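\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\title{A short proof of monotonicity for\\existential fragments of henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rf}[1]{$(\mathrm{R}4_{#1})$}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Lring}{\mathfrak{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathfrak{L}_{\mathrm{val}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\numberwithin{equation}{section}

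\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anscombe and Fehm that transfers inclusions of $\exists_n$-theories from residue fields to henselian valued fields, with parameters from a discretely valued subfield. The proof is the same in equal and in mixed characteristic. One blow-up lemma replaces both the structure theory of complete discretely valued fields and the ruled residue theorem. Several hypotheses turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
No Ax--Kochen--Ershov principle is known for the full theory of a field like $\FF_q(\!(t)\!)$, but its existential theory is more accessible. Without parameters, the existential theory of an equicharacteristic henselian nontrivially valued field depends only on that of the residue field \cite{AF16}. Allowing a parameter for a uniformizer has so far required either resolution of singularities \cite{DS} or a consequence of it called (R4) \cite{ADF23}. Anscombe and Fehm recently showed that for sentences with a bounded number of quantifiers, a bounded form of (R4) suffices (see Section~\ref{sec:notation} for notation):
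\begin{enumerate}
\item[\Rf{n}] Whenever $F$ is a large field and $E/F$ is an extension carrying a valuation that is trivial on $F$ and has residue field $F$, every $\exists_n$-$\Lring(F)$-sentence true in $E$ is true in $F$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.4]{AF26}}]\label{thm:intro}
Assume \Rf{n+1}. Let $(K,v)$ and $(L,w)$ be equicharacteristic henselian valued fields with uniformizers $t$ and $s$. Then $\Th_{\exists_n}(Kv)\subseteq\Th_{\exists_n}(Lw)$ implies $\Th_{\exists_n}(K,v,t)\subseteq\Th_{\exists_n}(L,w,s)$.
\end{theorem}

This is a special case of their main result \cite[Theorem 4.8]{AF26}, which allows parameters from a subfield and also covers unramified mixed characteristic. The purpose of this note is to give a simpler proof of that result, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $(C,u)$ be a $\ZZ$-valued field with uniformizer $\pi$ and with $\OO_u$ excellent, which is automatic if $\chr(C)=0$. Let $(K,v)$ and $(L,w)$ be henselian extensions of $(C,u)$. Suppose that $\pi$ is a uniformizer of $(K,v)$, that $Kv/Cu$ is separable, and that
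$$
\Th_{\exists_n}(Kv,Cu)\subseteq\Th_{\exists_n}(Lw,Cu).
$$
\begin{enumerate}
\item[(a)] If $\chr(C)=0$ or \Rf{n} holds, then $\Th_{\exists_n}(K,C)\subseteq\Th_{\exists_n}(L,C)$.
\item[(b)] If $\chr(C)=0$ or \Rf{n+1} holds, then $\Th_{\exists_n}(K,v,C)\subseteq\Th_{\exists_n}(L,w,C)$.
\end{enumerate}
\end{theorem}

Parts (1a) and (1b) of \cite[Theorem 4.8]{AF26} are the equicharacteristic cases of (a) and (b), and part (2) is the case $\chr(C)=0$, $\pi=p$ of (b). In contrast to that statement, we do not ask that $Lw/Cu$ be separable, that $\pi$ be a uniformizer of $(L,w)$, or that $\pi=p$ in mixed characteristic.

The proof in \cite{AF26} reduces both $K$ and $L$ to complete fields. It then invokes the complete case of \cite[Proposition 4.11]{ADF23} in equal characteristic. In mixed characteristic it uses an embedding lemma and an existential Ax--Kochen--Ershov principle from \cite{ADJ24}. Quantifiers are counted in a further step, by the Abhyankar inequality and the ruled residue theorem \cite{Ohm}, with a separate argument when $n=1$ and $Cu$ is finite.

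We need none of these results, and no complete fields. Instead, we move a solution of the given formula along the route
$$
K\ \rightsquigarrow\ K^\circ\ \rightsquigarrow\ L^\circ\ \rightsquigarrow\ L,
$$
where $K^\circ$ and $L^\circ$ are the residue fields of the finest coarsenings that are trivial on $C$. The first step is an application of \Rf{n} or \Rf{n+1}, and the last is Hensel's lemma. For the middle step, we repeatedly blow up affine $n$-space over $\OO_u$ at the center of the solution. The blow-ups stay smooth, so their points lift from $Lw$ to $L$. They also keep the dimension $n$, and this is what bounds the number of quantifiers.

The first step follows \cite[Section 4]{ADF23} and \cite[Section 4]{AF26}, and we include complete proofs. The blow-ups are the dilatations of N\'eron \cite{Neron}, see \cite[Chapter 3]{BLR}. That blowing up along a valuation exhibits ruled residue fields is an idea of Abhyankar \cite{Abh}, and lifting smooth points of a special fibre is also the mechanism of \cite{DS}. Dittmann \cite{Dit26} uses formal smoothness for a related purpose, namely to weaken the separability hypothesis for full existential theories over a trivially valued subfield. Our contribution is Proposition~\ref{prop:embedding}, in which one sequence of blow-ups gives both the embedding and the quantifier count, and the resulting proof of Theorem~\ref{thm:main}.

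\section{Notation}\label{sec:notation}

\noindent
We write $\OO_v$, $\mm_v$, $vK$ and $Kv$ for the valuation ring, maximal ideal, value group and residue field of $(K,v)$. A \emph{uniformizer} is an element of least positive value, and \emph{$\ZZ$-valued} means $vK\cong\ZZ$. The language $\Lval$ is the ring language $\Lring$ together with a predicate $\OO$ for the valuation ring. An \emph{$\exists_n$-sentence} consists of at most $n$ existential quantifiers followed by a quantifier-free formula. We denote by $\Th_{\exists_n}(K,C)$ and $\Th_{\exists_n}(K,v,C)$ the sets of true positive boolean combinations of such sentences in $\Lring(C)$ and $\Lval(C)$. Inclusions between these sets can be checked on $\exists_n$-sentences.

A field $F$ is \emph{large} if it is existentially closed in every function field of one variable over $F$ that has an $F$-rational place. Large fields form an elementary class, which contains all henselian nontrivially valued fields; see \cite{Pop} and \cite[Theorem 15]{Kuh04}. Subextensions of separable extensions are separable, as are elementary extensions. A finitely generated separable extension of transcendence degree $d$ has a separating transcendence basis, and so is generated by $d+1$ elements.

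Throughout, $(C,u)$ is a $\ZZ$-valued field with uniformizer $\pi$, and we put $A=\OO_u$, $\kappa=Cu$ and $u(\pi)=1$. For an extension $(K,v)$ of $(C,u)$, let $v^+$ be the coarsening of $v$ with
$$
\OO_{v^+}=\OO_v[1/\pi],\qquad \mm_{v^+}=\bigcap\nolimits_{i}\pi^i\OO_v.
$$
Let $K^\circ=Kv^+$, with the valuation $v^\circ$ induced by $v$. As $v^+$ is trivial on $C$, the field $(K^\circ,v^\circ)$ is again an extension of $(C,u)$. Its residue field is $Kv$, and it is $\ZZ$-valued with uniformizer $\pi$ if $\pi$ is a uniformizer of $(K,v)$. If $v$ is henselian, so are $v^+$ and $v^\circ$ \cite[Corollary 4.1.4]{EP}.

For a local ring $R$ we write $\mm_R$ for the maximal ideal and $k_R$ for the residue field. We call $R$ \emph{essentially smooth} of relative dimension $n$ over a ring $S$ if it is the localization at a prime ideal of a smooth $S$-algebra of relative dimension $n$. Then $\Omega_{R/S}$ is free of rank $n$. For example, finitely generated separable field extensions are essentially smooth. We use the Jacobian criterion \cite[2.2/7]{BLR} and Hensel's lemma \cite[Th\'eor\`eme 18.5.17]{EGA} for such $R$ in the following forms:
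\begin{enumerate}
\item[(J)] If $f_1,\dots,f_r\in\mm_R$ have linearly independent differentials in $\Omega_{R/S}\otimes k_R$, then $R/(f_1,\dots,f_r)$ is essentially smooth over $S$ of relative dimension $n-r$.
\item[(H)] If $O$ is a henselian local $S$-algebra, then every $S$-embedding $k_R\to k_O$ is induced by a local $S$-homomorphism $R\to O$.
\end{enumerate}

\section{Reducing to rank one}\label{sec:rank}

\noindent
In this section we pass from $K$ to $K^\circ$. The three lemmas are known. The first is a special case of \cite[Theorem 17]{Kuh04}, and we recall how it follows from the classical Ax--Kochen--Ershov theorem.

\begin{lemma}\label{lem:zero}
For every $n$, the statement \Rf{n} is true for fields $F$ of characteristic zero.
\end{lemma}

\begin{proof}
Let $v$ be the given valuation on $E$. We may assume that there is $x\in E^\times$ with $v(x)>0$, as otherwise $E=F$. Replace $(E,v)$ by a maximal algebraic extension with residue field $F$. It is then henselian with divisible value group. The relative algebraic closure $E_0$ of $F(x)$ in $E$ is henselian with residue field $F$. Its value group is divisible too, since by Hensel's lemma $E^\times=F^\times(E^\times)^q$ for all $q\geq1$. An extension of henselian fields of residue characteristic zero is elementary if the extensions of residue fields and of value groups are \cite[Section 4.6]{PD}, so $E_0\prec E$. Finally, $F$ is existentially closed in $E_0$, which is a directed union of function fields of one variable with an $F$-rational place.
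\end{proof}

The second lemma is \cite[Corollary 4.6]{ADF23}, in the bounded form of \cite[Proposition 4.1]{AF26}.

\begin{lemma}\label{lem:place}
Let $(K,v)$ be henselian and trivially valued on a subfield $D$, with $Kv$ large and separable over $D$. If $\chr(D)=0$ or \Rf{n} holds, then $\Th_{\exists_n}(K,D)\subseteq\Th_{\exists_n}(Kv,D)$.
\end{lemma}

\begin{proof}
By (H), every finitely generated subextension of $Kv/D$ lifts to $\OO_v$ over $D$. So by compactness there are $(K_1,v_1)\succ(K,v)$ and a field $D\subseteq D_1\subseteq\OO_{v_1}$ with residue field $Kv$. The extension $K_1v_1/Kv$ is elementary, hence separable, so we can repeat this with $(K_1,v_1)$ and $D_1$, and so on. In the union $E\succ K$ of the fields $K_i$, the subfield $F=\bigcup_iD_i$ maps isomorphically onto the residue field $\bigcup_iK_iv_i\succ Kv$. Thus $F$ is large, and \Rf{n} or Lemma~\ref{lem:zero} gives
$\Th_{\exists_n}(K,D)=\Th_{\exists_n}(E,D)\subseteq\Th_{\exists_n}(F,D)=\Th_{\exists_n}(Kv,D)$.
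\end{proof}

The third is the only place where excellence is used; compare \cite[Section 3.6]{BLR}.

\begin{lemma}\label{lem:sep}
Let $A$ be excellent, and let $(K,v)$ be a $\ZZ$-valued extension of $(C,u)$ with uniformizer $\pi$ and with $Kv/\kappa$ separable. Then $K/C$ is separable.
\end{lemma}

\begin{proof}
Let $C'/C$ be finite and purely inseparable, with ramification index $e$ and residue degree $f$. The integral closure of $A$ in $C'$ is finite over $A$ by excellence \cite[Tag 07QV]{Stacks}, so $[C':C]=ef$. The extension $KC'/K$ has ramification index at least $e$, because $vK=uC$. It has residue degree at least $f$, because $Kv$ is linearly disjoint over $\kappa$ from the residue field of $C'$. Hence $[KC':K]\geq[C':C]$, that is, $K$ and $C'$ are linearly disjoint over $C$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $A$ be excellent, and let $(K,v)$ be a henselian extension of $(C,u)$ with uniformizer $\pi$ and with $Kv/\kappa$ separable.
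\begin{enumerate}
\item[(a)] If $\chr(C)=0$ or \Rf{n} holds, then $\Th_{\exists_n}(K,C)\subseteq\Th_{\exists_n}(K^\circ,C)$.
\item[(b)] If $\chr(C)=0$ or \Rf{n+1} holds, then $\Th_{\exists_n}(K,v,C)\subseteq\Th_{\exists_n}(K^\circ,v^\circ,C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The field $K^\circ$ is large, as $v^\circ$ is henselian and nontrivial, and it is separable over $C$ by Lemma~\ref{lem:sep}. So (a) is Lemma~\ref{lem:place} for $(K,v^+)$.

For (b), we use a familiar definition of the valuation ring, cf.~\cite[Lemma 4.9]{ADF23}. In any henselian valued field with uniformizer $\pi$,
\begin{equation}\label{eq:def}
y\in\OO\ \Longleftrightarrow\ \exists z\,(z^2+z=\pi y^2),\qquad
y\notin\OO\ \Longleftrightarrow\ \exists z\,(\pi y^2(z^2+z)=1).
\end{equation}
Indeed, for $y\neq0$ the value of $c=(\pi y^2)^{\pm1}$ is not divisible by $2$. So $Z^2+Z-c$ has a root if and only if $c$ has positive value, and then its roots are simple.

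Suppose that $(K,v)\models\psi(a)$, where $a\in K^n$ and $\psi$ is, without loss of generality, a conjunction of atomic and negated atomic $\Lval(C)$-formulas. By \eqref{eq:def}, $\psi(x)$ is equivalent in both $K$ and $K^\circ$ to a formula $\exists z_1,\dots,z_m\,\chi(x,z)$, with $\chi$ a quantifier-free $\Lring(C)$-formula. Moreover, $\chi(a,z)$ has a solution in $K$ that is separably algebraic over $C(a)$. By the primitive element theorem, this solution can be written as $z_j=P_j(a,\theta)/Q(a,\theta)$, with a single $\theta\in K$ and polynomials $P_j,Q$ over $C$. Once denominators are cleared,
$$
\exists x_1,\dots,x_n,y\ \Big(Q(x,y)\neq0\ \wedge\ \chi\Big(x,\frac{P_1(x,y)}{Q(x,y)},\dots,\frac{P_m(x,y)}{Q(x,y)}\Big)\Big)
$$
is an $\exists_{n+1}$-$\Lring(C)$-sentence true in $K$. By (a) for $n+1$ it is true in $K^\circ$, so $(K^\circ,v^\circ)\models\exists x\,\psi$.
\end{proof}

\section{Blowing up along a discrete valuation}\label{sec:blowup}

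\noindent
In this section, $(K,v)$ is a $\ZZ$-valued extension of $(C,u)$ with uniformizer $\pi$, whose residue field $k$ is separable over $\kappa$. A \emph{chart} is an essentially smooth local $A$-algebra $R$ of relative dimension $n$, together with a local $A$-homomorphism $h\colon R\to\OO_v$, not necessarily injective. We use $h$ to view $k_R$ as a subextension of $k/\kappa$. It is finitely generated and separable.

\begin{lemma}\label{lem:blowup}
Let $(R,h)$ be a chart and $d=\trdeg(k_R/\kappa)$. There are a chart $(R',h')$ and an $A$-homomorphism $R\to R'$, compatible with $h$ and $h'$, such that
\begin{enumerate}
\item[(i)] $\mm_RR'=\pi R'$, and
\item[(ii)] $k_{R'}$ is generated over $k_R$ by $n-d$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R/\pi R$ is a local ring of a smooth $\kappa$-scheme of pure dimension $n$, so it is regular of dimension $r=n-d$. Write $\mm_R=(\pi,g_1,\dots,g_r)$. In the exact sequence
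$$
\mm_R/\mm_R^2\longrightarrow\Omega_{R/A}\otimes k_R\longrightarrow\Omega_{k_R/\kappa}\longrightarrow0,
$$
the middle term has dimension $n$, and $\Omega_{k_R/\kappa}$ has dimension $d$ by separability. Since $d\pi=0$, the elements $dg_1,\dots,dg_r$ span a subspace of dimension $r$, so they are linearly independent.

Extend $h$ to $R[Y_1,\dots,Y_r]$ by $Y_j\mapsto h(g_j)/\pi\in\OO_v$, and let $T$ be the localization of this ring at the preimage of $\mm_v$. Then $T$ is essentially smooth over $A$ of relative dimension $n+r$, and $k_T$ is generated over $k_R$ by the residues of the $Y_j$. The elements $f_j=g_j-\pi Y_j$ lie in the kernel of $T\to\OO_v$. In
$$
\Omega_{T/A}\otimes k_T=(\Omega_{R/A}\otimes k_T)\oplus\bigoplus\nolimits_jk_T\,dY_j
$$
we have $df_j=dg_j$, so the $df_j$ are linearly independent. By (J), $R'=T/(f_1,\dots,f_r)$ is a chart. It satisfies (i) because $g_j=\pi Y_j$ in $R'$, and (ii) because $k_{R'}=k_T$.
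\end{proof}

\begin{proposition}\label{prop:embedding}
Let $(L,w)$ be a $|C|^+$-saturated henselian extension of $(C,u)$, with residue field $l$, such that $\Th_{\exists_n}(k,\kappa)\subseteq\Th_{\exists_n}(l,\kappa)$. Then for every $a\in K^n$, the valued field $(C(a),v)$ embeds into $(L^\circ,w^\circ)$ over $C$.
\end{proposition}

\begin{proof}
After multiplying $a$ by a power of $\pi$, we have $a\in\OO_v^n$. Evaluation at $a$ maps $A[X]=A[X_1,\dots,X_n]$ to $\OO_v$, and localizing at the preimage of $\mm_v$ gives a chart $R_0$. Lemma~\ref{lem:blowup} yields a sequence of charts $R_0\to R_1\to\cdots$, with residue fields $k_0\subseteq k_1\subseteq\cdots$ of transcendence degrees $d_0\leq d_1\leq\dots\leq n$ over $\kappa$.

We first show, by induction on $i$, that $k_i$ embeds into $l$ over $\kappa$. Every subextension of $k/\kappa$ generated by $n$ elements does so: by hypothesis the quantifier-free type of the generators over $\kappa$ is finitely satisfiable in $l$, and $l$ is $|C|^+$-saturated. This applies to $k_0$, which is generated by the residues of $a_1,\dots,a_n$. By separability it also applies to every $k_i$ with $d_i<n$. If $i\geq1$ and $d_i=n$, then (ii) shows that $k_i/k_{i-1}$ is purely transcendental, and we may assume that $k_i\neq k_{i-1}$. Then $n\geq1$ and $k$ is infinite. So $l$ is infinite too, as it satisfies $\exists x\,(x^q\neq x)$ for all $q\geq2$. By saturation $l$ has infinite transcendence degree over $\kappa$, so any embedding of $k_{i-1}$ extends to $k_i$.

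Now fix $i$. By (H), an embedding $k_i\to l$ lifts to an $A$-homomorphism $R_i\to\OO_w$. Let $b\in\OO_w^n$ be the image of $X$. We claim that
\begin{equation}\label{eq:approx}
\min\{w(f(b)),i\}=\min\{v(f(a)),i\}\qquad\text{for all }f\in A[X].
\end{equation}
Note that $v(f(a))\geq j$ implies $f\in\pi^jR_j$, by induction on $j$. Indeed, if $f=\pi^jg$ in $R_j$ and $v(f(a))>j$, then $g\in\mm_{R_j}$, so $g\in\pi R_{j+1}$ by (i). Taking $j=\min\{v(f(a)),i\}$, we can therefore write $f=\pi^jg$ in $R_i$. If $j<i$, then $g$ maps to a unit of $\OO_v$, so it is a unit of $R_i$. Applying $R_i\to\OO_w$ proves \eqref{eq:approx}.

The conditions \eqref{eq:approx} are first-order in $b$ over $C$, and they become stronger as $i$ grows. By saturation, a single $b\in\OO_w^n$ satisfies them for all $i$. For this $b$, we have $f(b)\in\mm_{w^+}$ if $f(a)=0$, and $w(f(b))=v(f(a))\in\NN$ otherwise. Hence $f(a)\mapsto f(b)+\mm_{w^+}$ is a well-defined, value preserving embedding $A[a]\to L^\circ$ over $A$. It extends to the field of fractions $C(a)$.
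\end{proof}

\section{Monotonicity for the $\exists_n$-fragment}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $(L,w)$ is $|C|^+$-saturated. Let $\exists x_1,\dots,x_n\,\psi$ be true in $(K,v)$, where $\psi$ is a quantifier-free formula of $\Lring(C)$ in case (a) and of $\Lval(C)$ in case (b). By Proposition~\ref{prop:rank}, some $a\in(K^\circ)^n$ satisfies $\psi$ in $(K^\circ,v^\circ)$. Proposition~\ref{prop:embedding}, applied to $(K^\circ,v^\circ)$, gives an embedding $\iota\colon(C(a),v^\circ)\to(L^\circ,w^\circ)$ over $C$.

The extension $C(a)/C$ is separable by Lemma~\ref{lem:sep}, so (H) lifts $\iota$ to a $C$-embedding $\tilde\iota\colon C(a)\to\OO_{w^+}$. An element of $\OO_{w^+}$ lies in $\OO_w$ if and only if its residue lies in $\OO_{w^\circ}$. Thus $\tilde\iota$ is an embedding of valued fields $(C(a),v^\circ)\to(L,w)$, and $\tilde\iota(a)$ satisfies $\psi$ in $(L,w)$.
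\end{proof}

\begin{remark}
The hypothesis \Rf{n}, respectively \Rf{n+1}, is applied only to $K$, and only to pass to $K^\circ$. So if $(K,v)$ is $\ZZ$-valued, both conclusions of Theorem~\ref{thm:main} hold unconditionally. For general $K$ of positive characteristic, the hypothesis in (a) cannot be weakened, see \cite[Remark 4.10]{AF26}.
\end{remark}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The hypothesis forces $Kv$ and $Lw$, and hence $K$ and $L$, to have the same prime field $P$. Both valuations are trivial on $P$. So identifying $s$ with $t$ makes $(K,v)$ and $(L,w)$ extensions of $C=P(t)$ with its $t$-adic valuation. The ring $P[t]_{(t)}$ is excellent, and $Kv/P$ is separable because $P$ is perfect. Clearing denominators eliminates constants from $P$ without adding quantifiers, so $\Th_{\exists_n}(Kv,P)\subseteq\Th_{\exists_n}(Lw,P)$. Now apply Theorem~\ref{thm:main}(b).
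\end{proof}

\begin{remark}
Anscombe and Fehm deduce \Rf{4} from the resolution of threefolds by Cossart and Piltant \cite{CP}, see \cite[Corollary 7.4]{AF26}. With this input, Theorem~\ref{thm:main}(a) is unconditional for $n\leq4$, and (b) for $n\leq3$. These are the cases from which they obtain the decidability of $\Th_{\exists_4}(\FF_q(\!(t)\!),t)$ and $\Th_{\exists_3}(\FF_q(\!(t)\!),v_t,t)$ in \cite[Corollary 7.5]{AF26}.
\end{remark}

\end{document}
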